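\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\Leb}{\operatorname{Leb}}
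\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm d}

\title[A zero-one law without regularity assumptions]{A zero-one law for improvements to Dirichlet's theorem without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A real $m\times n$ matrix $A$ is called $\psi$-Dirichlet if the system $\|A\bm q-\bm p\|^m<\psi(t)$, $0<\|\bm q\|^n<t$ has an integer solution for all large $t$. Str\"ombergsson and Yu proved a zero-one law for the Lebesgue measure of the set of such matrices under a local regularity condition on $1-t\psi(t)$, and left open whether that condition can be substantially weakened. We show that it can be dropped: the same series decides the measure for every decreasing $\psi$, and for all weights. In the divergence case, when $t\psi(t)\geq 1-o(1)$, we also prove an almost sure asymptotic formula, with an explicit constant, for the number of best approximations at which the improvement fails. The zero-one law is deduced from a criterion for families of boxes, in which nothing is monotone and the weights may vary. The only hypothesis of that criterion is a logarithmic distance from the walls of the expanding cone, and this is optimal up to a constant factor.
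\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix positive integers $m$ and $n$, put $d=m+n$, and write $\|\cdot\|$ for the supremum norm. Dirichlet's theorem for systems of linear forms reads as follows.

\begin{thm}
Given $A\in\mathrm M_{m,n}(\R)$ and $t>1$, the inequalities $\|A\bm q-\bm p\|^m\leq 1/t$ and $\|\bm q\|^n<t$ have a common solution $(\bm p,\bm q)\in\Z^m\times(\Z^n\setminus\{\bm 0\})$.
\end{thm}

By work of Davenport and Schmidt \cite{DS} and Kleinbock and Weiss \cite{KWe}, for almost every $A$ one cannot replace $1/t$ by $c/t$ with $c<1$, even for large $t$ only. This paper determines exactly which functions can replace $1/t$ for almost every $A$.

We work with weights. Let $\bm\alpha\in(\R_{>0})^m$ and $\bm\beta\in(\R_{>0})^n$ satisfy $\sum_i\alpha_i=\sum_j\beta_j=1$, and set $\|\bm x\|_{\bm\alpha}=\max_i|x_i|^{1/\alpha_i}$ and $\|\bm y\|_{\bm\beta}=\max_j|y_j|^{1/\beta_j}$. For $t_0>1$ and $\psi:[t_0,\infty)\to(0,\infty)$, let $\DI_{\bm\alpha,\bm\beta}(\psi)$ be the set of $A\in\mathrm M_{m,n}(\R/\Z)$ such that
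\begin{equation}\label{sys}
\|A\bm q-\bm p\|_{\bm\alpha}<\psi(t),\qquad 0<\|\bm q\|_{\bm\beta}<t
\end{equation}
is solvable in integer vectors for all sufficiently large $t$. Put
\[
\varkappa=\frac{d^2+d-4}2,\qquad \lambda=\frac{d(d-1)}2,\qquad
\fV(x)=\begin{cases}x^{\varkappa}\log^{\lambda}(1+1/x)&(x>0),\\0&(x\leq0),\end{cases}
\]
and
\[
F_\psi(t)=\max\{0,1-t\psi(t)\},\qquad \Psi(T)=\sum_{t_0\leq k\leq T}k^{-1}\fV(F_\psi(k)),
\]
where $k$ runs over integers.

For $m=n=1$ and increasing $t\psi(t)$, Kleinbock and Wadleigh \cite{KWa} used continued fractions to show that the finiteness of $\Psi(\infty)$ governs the measure of $\DI_{\bm\alpha,\bm\beta}(\psi)$. Kleinbock, Str\"ombergsson and Yu \cite{KSY} treated all $m,n$ by homogeneous dynamics, with a further hypothesis in the divergence case. The strongest earlier result is due to Str\"ombergsson and Yu.

\begin{thm}[{\cite[Theorem 1.3]{SY}}]\label{thm:SY}
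Suppose that $\psi$ is continuous and decreasing, that $\psi(t)<1/t$ for all $t$, and that for some $C_\psi\geq1$,
\begin{equation}\label{reg}
F_\psi(t_2)\leq C_\psi F_\psi(t_1)\qquad\text{whenever }t_0\leq t_1\leq t_2\leq2t_1.
\end{equation}
Then
\begin{equation}\label{law}
\Leb(\DI_{\bm\alpha,\bm\beta}(\psi))=\begin{cases}1&\text{if }\Psi(\infty)<\infty,\\0&\text{if }\Psi(\infty)=\infty.\end{cases}
\end{equation}
\end{thm}

Condition \eqref{reg} is also assumed in the complex analogues proved in \cite{PRYZ}. Whether \eqref{law} survives a substantial weakening of \eqref{reg} is left open in \cite[Remark 1.1]{SY}. Our first result answers this question.

\begin{thm}\label{thm:main}
The zero-one law \eqref{law} holds for every decreasing function $\psi:[t_0,\infty)\to(0,\infty)$.
\end{thm}

\begin{remark}
Take any numbers $\e_j\in(0,\frac12]$ and let $\psi(t)=(1-\e_j)2^{-j}$ on $[2^j,2^{j+1})$. This amounts to asking for an improvement at the times $t=2^j$ only. By Theorem \ref{thm:main} and \eqref{sumint} below, the measure is one if $\sum_j\e_j\fV(\e_j)<\infty$ and zero otherwise. Thus the dyadic series $\sum_j\fV(F_\psi(2^j))$, which is equivalent to $\Psi(\infty)$ under \eqref{reg}, is not the right criterion in general.
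\end{remark}

Our second result makes the divergence case quantitative. For $t>1$ let
\[
\psi_A(t)=\min\{\|A\bm q-\bm p\|_{\bm\alpha}:\bm p\in\Z^m,\ \bm q\in\Z^n,\ 0<\|\bm q\|_{\bm\beta}<t\}.
\]
This is a decreasing, left-continuous step function. Its points of discontinuity $Q_1<Q_2<\cdots$ are heights of successive best approximations. The system \eqref{sys} is unsolvable exactly when $\psi_A(t)\geq\psi(t)$. Hence, for decreasing $\psi$, we have $A\in\DI_{\bm\alpha,\bm\beta}(\psi)$ if and only if
\[
\mathcal N_\psi(A,T)=\#\{j: t_0\leq Q_j\leq T,\ \psi_A(Q_j)\geq\psi(Q_j)\}
\]
is bounded. For $m=n=1$ this counts the convergents with $|q_jA-p_j|\geq\psi(q_{j+1})$.

\begin{thm}\label{thm:count}
Let $\psi$ be decreasing, with $F_\psi(t)\to0$ as $t\to\infty$ and $\Psi(\infty)=\infty$. Then for almost every $A$,
\[
\mathcal N_\psi(A,T)\sim\fc_d\,\Psi(T)\quad\text{as }T\to\infty,\qquad\text{where }\ \fc_d=\frac{V_d}{\varkappa!\,\zeta(2)\cdots\zeta(d)}
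\]
and $V_d$ is the positive rational number defined in \eqref{Vd}. In particular $\fc_2=12/\pi^2$ and $\fc_3=7/(6\pi^2\zeta(3))$.
\end{thm}

The constant depends neither on the weights nor on the splitting $d=m+n$. For equal weights, Euclidean norms and constant $t\psi(t)$, the almost sure statistics of best approximations were studied by Cheung and Chevallier \cite{CC}.

We deduce Theorem \ref{thm:main} from a criterion in which the sides of the boxes vary freely. As in \cite{KWe}, let
\[
\fa=\{\bm s\in\R^d:s_1+\dots+s_m=s_{m+1}+\dots+s_d\},\qquad \fa^+=\fa\cap(\R_{>0})^d,\qquad\lfloor\bm s\rfloor=\min_is_i.
\]
Given any set $\cB\subset\fa^+\times[0,\infty)$, let $\DI(\cB)$ be the set of $A$ such that, for every $(\bm s,r)\in\cB$ with $\|\bm s\|$ sufficiently large, the system
\begin{equation}\label{box}
|(A\bm q-\bm p)_i|<e^{-s_i-r}\quad(1\leq i\leq m),\qquad |q_j|<e^{s_{m+j}-r}\quad(1\leq j\leq n)
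\end{equation}
has an integer solution with $\bm q\neq\bm0$. Let $N_k(\cB)\leq\infty$ be the least number of balls of radius $2^{-k}$ needed to cover
\[
\cT_k=\{\bm s:(\bm s,r)\in\cB\text{ for some }r\geq2^{-k}\},
\]
and set
\[
\Sigma(\cB)=\sum_{k\geq1}N_k(\cB)\,2^{-k(\varkappa+1)}k^\lambda.
\]

\begin{thm}\label{thm:boxes}
There is a constant $c_*=c_*(m,n)$ with the following property. If
\begin{equation}\label{wall}
\lfloor\bm s\rfloor\geq c_*\log\bigl(2+\min\{\|\bm s\|,1/r\}\bigr)
\end{equation}
for all $(\bm s,r)\in\cB$ with $\|\bm s\|$ sufficiently large, then $\DI(\cB)$ has full measure when $\Sigma(\cB)<\infty$ and measure zero when $\Sigma(\cB)=\infty$.
\end{thm}

In particular we obtain a zero-one law with no hypothesis on $\psi$ at all.

\begin{cor}\label{cor:any}
Let $\psi:[t_0,\infty)\to(0,\infty)$ be any function, and let $N_k(\psi)$ be the least number of intervals of length $2^{-k}$ needed to cover $U_k=\{\log t:F_\psi(t)\geq2^{-k}\}$. Then $\DI_{\bm\alpha,\bm\beta}(\psi)$ has full measure if $\sum_{k\geq1}N_k(\psi)2^{-k(\varkappa+1)}k^\lambda<\infty$, and measure zero otherwise.
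\end{cor}

\begin{remark}
For constant $r>0$, Theorem \ref{thm:boxes} recovers \cite[Theorem 1.4]{KWe}. For another example take $r=\|\bm s\|^{-\tau}$ with $\tau>0$. If $\bm s$ runs over a ray, then $\DI(\cB)$ has full measure exactly when $\tau>1/\varkappa$. If $\bm s$ runs over a cone $\{\lfloor\bm s\rfloor\geq c\|\bm s\|\}$ with nonempty interior, so that the improvement is required uniformly in the weights, the condition becomes $\tau>2/d$.
\end{remark}

\begin{remark}\label{rem:sharp}
Condition \eqref{wall} is automatic for $d=2$. For $d\geq3$ it is optimal up to the value of $c_*$: we show in Section \ref{sec:sharp} that Theorem \ref{thm:boxes} is false for every $c_*<1$. We do not determine the best $c_*$, and we give no criterion for families violating \eqref{wall}.
\end{remark}

\subsection{Short-range correlations}
As in \cite{KSY,SY}, we study visits of diagonal orbits to small neighborhoods of the critical locus in the space of lattices. Effective decorrelation handles two targets of size $r$ at distance $\gg\log(1/r)$. The idea of treating shorter distances by a geometric argument valid on windows of logarithmic length is due to Str\"ombergsson and Yu \cite{SY}, who construct subsets of the targets with disjoint translates. We use the full targets instead, which is needed for Theorem \ref{thm:count}, and show that in such a window the visits of \emph{any} lattice form at most $d!$ clusters (Lemma \ref{lem:returns}).

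Without \eqref{reg}, a unit interval of time may contain many targets of very different sizes. We select a well separated subfamily of them (Lemma \ref{lem:select}), and Minkowski's theorem shows that a lattice meets only boundedly many of its members per unit of time (Lemma \ref{lem:join}). The constant $\fc_d$ comes from an asymptotic formula for the measure of the targets (Theorem \ref{thm:measure}).

\subsection{Notation and conventions}
The words ``increasing'' and ``decreasing'' are meant in the weak sense. Implied constants may depend on $m,n,\bm\alpha,\bm\beta$, and on other parameters once these have been fixed. Square matrices carry the operator norm attached to $\|\cdot\|$, and integrals $\int\cdots\dd A$ are over $\mathrm M_{m,n}(\R/\Z)$. We put $\bm\omega=(\bm\alpha,\bm\beta)\in\fa^+$ and $\fW(x)=x\fV(x)$. Note that $\varkappa+1=\lambda+d-1$, and that $\fV$ is increasing and is H\"older continuous with exponent $\frac12$ on $(-\infty,2]$.

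\section{Measure of the neighborhoods of the critical locus}

Let $G=\SL_d(\R)$ and $\Gamma=\SL_d(\Z)$. We view $X_d=G/\Gamma$ as the space of unimodular lattices, with invariant probability measure $\mu_d$. Put
\[
\Delta(\Lambda)=\max_{\bm v\in\Lambda\setminus\{\bm0\}}\log(1/\|\bm v\|),\qquad\Delta_r=\{\Lambda\in X_d:\Delta(\Lambda)\leq r\}.
\]
Minkowski's theorem gives $\Delta\geq0$, and each $\Delta_r$ is compact by Mahler's criterion. Let $U$ be the set of upper triangular unipotent matrices whose off-diagonal entries lie in $[-\frac12,\frac12]$. Haj\'os's theorem \cite{Ha} (see \cite[Theorem 2.3]{KSY}) describes the critical locus:
\begin{equation}\label{hajos}
\Delta_0=\{u\Z^d:u\in wUw^{-1}\text{ for some permutation matrix }w\}.
\end{equation}

We now define $V_d$. Let $\cP_d$ be the set of arrays $\bm x=(x_{ij})_{1\leq i\neq j\leq d}$ with
\[
x_{ij}>0,\qquad x_{ij}+x_{ji}=1,\qquad x_{ik}<x_{ij}+x_{jk}\qquad(i,j,k\text{ distinct}).
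\]
In the coordinates $(x_{ij})_{i<j}$ this is an open polytope in $\R^\lambda$. A \emph{sign pattern} is an array $\sigma=(\sigma_{ij})_{i\neq j}$ with $\sigma_{ij}=-\sigma_{ji}\in\{\pm1\}$. Suppose that the $x_{ij}$ are distinct. For $S\subset\{1,\dots,d\}$ with $|S|\geq2$ and $i\in S$, let $j_S(i)$ be the index $j\in S\setminus\{i\}$ minimizing $x_{ij}$. Call $\sigma$ \emph{compatible} with $\bm x$ if, for every $\bm z\in\{0,\pm1\}^d$ whose support $S$ has at least two elements, some $i\in S$ satisfies $z_iz_j\sigma_{ij}=1$ with $j=j_S(i)$. Set
\begin{equation}\label{Vd}
V_d=\int_{\cP_d}\#\{\sigma\text{ compatible with }\bm x\}\dd\bm x.
\end{equation}
The integrand is constant on the cells of a rational hyperplane arrangement, so $V_d$ is rational. If $j_S$ interchanges two elements of $S$, then the condition for $S$ holds automatically. Near the point $x_{ij}=\frac12+\frac{j-i}{2d}$ this happens for every $S$, so $V_d>0$. Clearly $V_2=2$.

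For $d=3$ put $(y_1,y_2,y_3)=(x_{12},x_{23},x_{31})$. Then $\cP_3$ is the part of the unit cube where $1<y_1+y_2+y_3<2$, and has volume $\frac23$. The map $j_{\{1,2,3\}}$ is a $3$-cycle when the three sums $y_i+y_j$ are all less than $1$ or all greater than $1$. These conditions define two tetrahedra in $\cP_3$, each of volume $\frac1{12}$. On them four sign patterns are compatible, and elsewhere all eight are. Thus $V_3=\frac{14}3$.

\begin{thm}\label{thm:measure}
As $\e\to0^+$,
\begin{equation}\label{measure}
\mu_d(\Delta_{\e/d})\sim\frac{\fc_d}{\varkappa+1}\,\fW(\e).
\end{equation}
Moreover, let $\mathcal D_\e$ be the set of $\Lambda\in\Delta_\e$ containing a vector $\bm v$ such that $\|\bm v\|\leq e^\e$ and $|v_i|\geq e^{-\e}$ for at least two indices $i$. Then $\mu_d(\mathcal D_\e)=o(\fW(\e))$.
\end{thm}

The order of magnitude in \eqref{measure} is \cite[Theorem 1.3]{KSY}, and this is all that our zero-one laws need. For $d=2$, \eqref{measure} says that $\mu_2(\Delta_r)\sim\frac{24}{\pi^2}r^2\log(1/r)$, in agreement with the exact formula of Str\"ombergsson and Venkatesh \cite{SV}.

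\subsection{Bases of nearly critical lattices}
Call a lattice $L\subset\R^d$, of any covolume, \emph{admissible} if $L\cap(-1,1)^d=\{\bm0\}$. The strategy of bounding the diagonal entries of a basis and the products of its symmetric entries comes from the proof of the upper bound in \cite{KSY}. We give a short proof of the version we need.

\begin{lem}\label{lem:gap}
Let $L$ be admissible, and let $\bm v\in L$ satisfy $0<v_k<2$ and $|v_j|<1$ for all $j\neq k$. Then
\[
0\leq(v_k-1)\prod_{j\neq k}(1-|v_j|)\leq\operatorname{covol}(L)-1.
\]
\end{lem}

\begin{proof}
Admissibility gives $v_k\geq1$, and shows that the cubes $\bm w+(0,1)^d$, $\bm w\in L$, are disjoint. Consider the open box given by $1<x_k<v_k$ and $x_j\in(0,1)\cap(v_j,v_j+1)$ for $j\neq k$. A line parallel to $\bm e_k$ through this box meets the cubes at $\bm0$ and $\bm v$ in two unit segments, separated by a gap of length less than $1$. No cube can meet this gap, so the box is disjoint from all the cubes. Its sides are at most $1$, so it injects into $\R^d/L$. Comparing volumes gives the lemma.
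\end{proof}

\begin{lem}\label{lem:basis}
For each $u\in U$ there are a neighborhood of $u$ in $\mathrm M_{d,d}(\R)$ and a constant $C\geq1$ with the following property. If $M$ lies in this neighborhood, $0<\e\leq1$, and $M\Z^d$ is admissible of covolume at most $e^\e$, then
\begin{equation}\label{pairs}
0\leq M_{ii}-1\leq C\e,\qquad|M_{ij}M_{ji}|\leq C\e\qquad(i\neq j).
\end{equation}
\end{lem}

\begin{proof}
Implied constants may depend on $u$. Let $P_k$ be the set of $l<k$ for which there is a chain $l=l_0<l_1<\dots<l_a=k$ with all $u_{l_{b-1}l_b}\neq0$. Then $u$ preserves the coordinate subspace $\R^{P_k}$, and $u\bm e_k\in\bm e_k+\R^{P_k}$. The finite set
\[
E_k=\{\bm z\in\bm e_k+\Z^{P_k}:|(u\bm z)_l|<1\text{ for all }l\in P_k\}
\]
contains $\bm e_k$. For $M$ near $u$, Lemma \ref{lem:gap} gives
\begin{equation}\label{Ek}
0\leq(M\bm z)_k-1\ll\e\qquad(\bm z\in E_k).
\end{equation}
This proves the first part of \eqref{pairs}. We claim next that
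\begin{equation}\label{chain}
M_{kl}=O(\e)\qquad(l\in P_k).
\end{equation}

Call $l\in P_k$ \emph{free} if $(u\bm z)_l\neq0$ for some $\bm z\in E_k$. In that case subtract $\operatorname{sgn}(u\bm z)_l$ from $z_l$, and then adjust the coordinates with index in $P_k\cap[1,l)$, in decreasing order. This produces $\bm z'\in E_k$ such that the last nonzero coordinate of $\bm z'-\bm z$ is the $l$-th, and equals $\pm1$. So if every index is free, \eqref{chain} follows from \eqref{Ek} by induction on $l$.

Suppose that $l$ is the largest index in $P_k$ which is not free. Then $u_{lk}=0$, since $\bm e_k\in E_k$. Hence there is a least $l'\in P_k$ with $l'>l$ and $u_{ll'}\neq0$. This $l'$ is free; let $\bm z,\bm z'$ be the corresponding vectors. Then $(u\bm z')_l-(u\bm z)_l\equiv\pm u_{ll'}\not\equiv0\pmod1$, so $l$ is free after all. This proves \eqref{chain}.

Now let $i<j$. If $i\in P_j$, then \eqref{chain} bounds $M_{ij}M_{ji}$. Otherwise $u_{ij}=0$. Choose $\sigma=\pm1$ with $\sigma M_{ij}\leq0$, and choose $\bm z\in\bm e_j+\sigma\bm e_i+\Z^{P_i\cap P_j}$ with $|(u\bm z)_l|\leq\frac12$ for all $l\in P_i\cap P_j$. For every other $l\neq i,j$ we have $(u\bm z)_l=u_{lj}+\sigma u_{li}$, where at most one term is nonzero. So for $M$ near $u$, the vector $\bm v=M\bm z$ satisfies $|v_l|\leq\frac34$ for all $l\neq i,j$. The numbers $\sigma v_i$ and $v_j$ are close to $1$, and by \eqref{chain},
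\[
\sigma v_i=1-|M_{ij}|+O(\e),\qquad v_j=1+\sigma M_{ji}+O(\e).
\]
Either $M_{ij}=O(\e)$, and we are done, or $1-|v_i|\geq\frac12|M_{ij}|>0$. In the second case Lemma \ref{lem:gap} gives $|v_j-1||M_{ij}|\ll\e$, and hence $|M_{ij}M_{ji}|\ll\e$.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:measure}}
Lebesgue measure on matrices induces a measure on the space $\mathrm{GL}_d^+(\R)/\Gamma$ of all lattices. By Siegel's volume formula \cite{Si}, in the coordinates $L=e^{s/d}\Lambda$ it equals $\zeta(2)\cdots\zeta(d)\,e^{d\cdot s}\dd s\dd\mu_d(\Lambda)$. So the admissible lattices of covolume at most $e^\e$ have measure
\begin{equation}\label{J}
J(\e)=\zeta(2)\cdots\zeta(d)\int_0^\e\mu_d(\Delta_{s/d})\,e^{d\cdot s}\dd s.
\end{equation}
Let $J'(\e)$ be the measure of those among them which contain a vector of norm at most $e^\e$ with at least two coordinates of absolute value $\geq1$. We will prove that
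\begin{equation}\label{Jasym}
J(\e)\sim\frac{V_d}{(\lambda+d)!}\,\e^{\lambda+d}\log^\lambda(1/\e),\qquad J'(\e)=o(J(\e)).
\end{equation}

We first localize near $\Z^d$. By symmetry, Lemma \ref{lem:basis} applies to every $u\in\bigcup_wwUw^{-1}$. Shrink the neighborhoods so that all off-diagonal entries lie in $(-1,1)$, so that the neighborhood $\mathcal V$ of the identity injects into the space of lattices, and so that in every other neighborhood some off-diagonal entry is bounded away from $0$. Choose a finite subcover. By \eqref{hajos} and Mahler's criterion, for small $\e$ each lattice counted by $J(\e)$ has a basis $M$ in one of the chosen neighborhoods. Thus \eqref{pairs} holds with a uniform $C$.

The region $\{(a,b)\in(-1,1)^2:|ab|\leq C\e\}$ has area $O(\e\log(1/\e))$, and its parts where $|a|\gg1$ or $|a|\leq\e$ have area $O(\e)$. Up to an error $O(\e^{\lambda+d}\log^{\lambda-1}(1/\e))$ in $J$ and $J'$, we may therefore restrict to $M\in\mathcal V$ with $|M_{ij}|>\e$ for all $i<j$. Write such a matrix as
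\[
M_{ii}=1+a_i\e,\qquad M_{ij}=\sigma_{ij}\e^{x_{ij}},\qquad M_{ji}=\sigma_{ji}c_{ij}\e^{x_{ji}}\qquad(i<j),
\]
where $\sigma$ is a sign pattern, $0\leq a_i\leq C$, $|c_{ij}|\leq C$ and $x_{ij}=1-x_{ji}\in(0,1)$. The Jacobian is the constant $\e^{\lambda+d}\log^\lambda(1/\e)$, and the parameters range over a fixed bounded set. By dominated convergence it suffices to decide, for almost every fixed value of the parameters, whether $M$ contributes when $\e$ is small.

For almost all parameters the $x_{ij}$ are distinct and $|M_{ij}|\asymp\e^{x_{ij}}$ for all $i\neq j$. In particular $M$ tends to the identity. So for small $\e$ we have $M\in\mathcal V$, and only the vectors $M\bm z$ with $\bm z\in\{0,\pm1\}^d$ can have norm at most $e^\e$. Let $S$ be the support of $\bm z$. The coordinates of $M\bm z$ outside $S$ tend to $0$. If $|S|=1$, then $\|M\bm z\|\geq1$. If $|S|\geq2$, then
\begin{equation}\label{dominant}
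|(M\bm z)_i|-1\sim z_iz_jM_{ij}\qquad(i\in S,\ j=j_S(i)).
\end{equation}
Since $|M_{ij}|/\e\to\infty$, the matrix $M$ does not contribute to $J'(\e)$ for small $\e$. Also, by \eqref{dominant} with $|S|=2$, admissibility forces $M_{ij}$ and $M_{ji}$ to have opposite signs. It follows that for small $\e$, the lattice $M\Z^d$ is admissible if and only if all $c_{ij}>0$ and $\sigma$ is compatible with $\bm x$.

It remains to examine $\det M$. In its expansion, the term of a permutation $\pi\neq\mathrm{id}$ has size $\asymp\e^{x(\pi)}$, where $x(\pi)=\sum_{\pi(i)\neq i}x_{i\pi(i)}$. Transpositions have $x(\pi)=1$. If $\bm x\in\cP_d$, then shortening cycles by the triangle inequality gives $x(\pi)>1$ for all other $\pi\neq\mathrm{id}$. Hence
\[
\det M=1+\Bigl(\sum_ia_i+\sum_{i<j}c_{ij}\Bigr)\e+o(\e).
\]
If $\bm x\notin\overline{\cP_d}$, then some $3$-cycle has $x(\pi)<1$. The minimum of $x(\pi)$ can then be attained only at cycles of length at least $3$. Distinct such cycles give distinct affine functions of $\bm x$, so for almost every $\bm x$ the minimum is attained just once. Thus $|\det M-1|/\e\to\infty$. As admissible lattices have covolume at least $1$, the matrix $M$ does not contribute.

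So the contributing parameters are, up to a null set, those with $\bm x\in\cP_d$, $\sigma$ compatible with $\bm x$, and $(a_i,c_{ij})$ in the standard simplex of dimension $\lambda+d$. This proves \eqref{Jasym}.

We now use the monotone density theorem, in the following form: for increasing $f\geq0$ and $a,c>0$,
\begin{equation}\label{mdt}
\int_0^\e f\sim c\,\e^a\log^\lambda(1/\e)\quad\Longrightarrow\quad f(\e)\sim ac\,\e^{a-1}\log^\lambda(1/\e).
\end{equation}
(Compare $f(\e)$ with its averages over $[(1-h)\e,\e]$ and $[\e,(1+h)\e]$, and let $h\to0$.) Together with \eqref{J} and \eqref{Jasym} this gives \eqref{measure}. Finally, if $\Lambda\in\mathcal D_\e$ and $d\e\leq s\leq2d\e$, then $e^{s/d}\Lambda$ is counted by $J'(2d\e)$. Hence $\e\mu_d(\mathcal D_\e)\ll J'(2d\e)=o(\e\fW(\e))$.\qed

\section{Preparations for the proofs}

\subsection{Equidistribution and smooth approximations}
For $\bm s\in\fa$ and $A\in\mathrm M_{m,n}(\R/\Z)$ put
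\[
g_{\bm s}=\operatorname{diag}(e^{s_1},\dots,e^{s_m},e^{-s_{m+1}},\dots,e^{-s_d}),\qquad\Lambda_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\Z^d.
\]
Note that $|\Delta(g_{\bm s}\Lambda)-\Delta(\Lambda)|\leq\|\bm s\|$. For $f\in C_c^\infty(X_d)$, let $\|f\|_{C^\ell}$ be the sum of the supremum norms of the Lie derivatives of $f$ of order at most $\ell$, taken in a fixed basis of $\mathfrak{sl}_d(\R)$. The first estimate below is due to Kleinbock and Margulis \cite{KM}; see \cite[Theorem 1.1]{BFG} for the dependence on $f$. The second is due to Bj\"orklund, Fregoli and Gorodnik \cite[Theorem 1.4]{BFG}.

\begin{thm}
There are $\ell\in\N$ and $\delta>0$ such that for all $f,f'\in C_c^\infty(X_d)$ and $\bm s,\bm s'\in\fa^+$,
\begin{equation}\label{single}
\int f(g_{\bm s}\Lambda_A)\dd A=\mu_d(f)+O\bigl(e^{-\delta\lfloor\bm s\rfloor}\|f\|_{C^\ell}\bigr)
\end{equation}
and
\begin{multline}\label{double}
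\int f(g_{\bm s}\Lambda_A)f'(g_{\bm s'}\Lambda_A)\dd A=\int f(g_{\bm s}\Lambda_A)\dd A\int f'(g_{\bm s'}\Lambda_A)\dd A\\
+O\bigl(e^{-\delta\|\bm s-\bm s'\|}\|f\|_{C^\ell}\|f'\|_{C^\ell}\bigr).
\end{multline}
\end{thm}

For $0<\eta\leq1$ let $\cO_\eta=\{h\in G:\|h-I_d\|<\eta,\ \|h^{-1}-I_d\|<\eta\}$. Elements of $\cO_\eta$ change $\Delta$ by at most $\eta$. By rescaling a bump function we obtain smooth $\theta_\eta\geq0$ on $G$, supported in $\cO_\eta$ and of integral $1$, such that
\begin{equation}\label{smooth}
\|\theta_\eta*f\|_{C^\ell}\ll\eta^{-\ell}\sup|f|
\end{equation}
for every bounded, compactly supported Borel function $f$ on $X_d$. For $0<\rho\leq\frac12$ set $\phi_\rho=\theta_{\rho/4}*\chi_{\Delta_{3\rho/4}}$. Then $0\leq\phi_\rho\leq\chi_{\Delta_\rho}$.

\begin{lem}\label{lem:mean}
There is $C_1=C_1(m,n)$ such that if $0<\rho\leq\frac12$ and $\lfloor\bm s\rfloor\geq C_1\log(1/\rho)$, then
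\[
\fW(\rho)\ll\int\phi_\rho(g_{\bm s}\Lambda_A)\dd A\leq\Leb\{A:g_{\bm s}\Lambda_A\in\Delta_{3d\rho}\}\ll\fW(\rho).
\]
\end{lem}

\begin{proof}
Apply \eqref{single} to $\phi_\rho$ and to $\theta_\rho*\chi_{\Delta_{4d\rho}}\geq\chi_{\Delta_{3d\rho}}$. Both main terms are $\asymp\fW(\rho)$ by \eqref{measure}. The errors are $O(\rho^{\delta C_1-\ell})$. Since $\rho\leq\frac12$, they are at most half the main terms once $C_1$ is large enough.
\end{proof}

\subsection{Two bounds on the number of visits}

\begin{lem}\label{lem:returns}
There are $c,r_0\in(0,1)$, depending only on $d$, with the following property. Let $0<r\leq r_0$ and $\Lambda\in X_d$. If $\mathcal E\subset\fa$ has diameter at most $c\log(1/r)$ and $g_{\bm s}\Lambda\in\Delta_r$ for all $\bm s\in\mathcal E$, then $\mathcal E$ is a union of at most $d!$ sets of diameter at most $1$.
\end{lem}

\begin{proof}
Choose $R$ so large that every lattice in $\Delta_1$ has a basis in the compact semialgebraic set $\{g\in G:\|g\|\leq R\}$. On this set the function $f(g)=1-\min_{\bm z\in\Z^d\setminus\{\bm0\}}\|g\bm z\|$ is continuous and semialgebraic, since only finitely many $\bm z$ matter. Also $0\leq f(g)\leq\Delta(g\Z^d)$. The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} gives $c\in(0,1)$ with $\operatorname{dist}(g,f^{-1}(0))\ll f(g)^{2c}$. By \eqref{hajos}, every lattice in $\Delta_r$ can therefore be written as
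\[
hu\Z^d,\qquad h\in G,\quad\|h-I_d\|\ll r^{2c},\quad u\in wUw^{-1},
\]
for some permutation matrix $w$.

Choose such a representation of $g_{\bm s}\Lambda$ for each $\bm s\in\mathcal E$, and partition $\mathcal E$ according to $w$. Suppose that $g_{\bm s}\Lambda=hu\Z^d$ and $g_{\bm s'}\Lambda=h'u'\Z^d$ have the same $w$. Then $\gamma=(h'u')^{-1}g_{\bm s'-\bm s}hu$ lies in $\Gamma$, and
\[
\gamma=u'^{-1}g_{\bm s'-\bm s}u+O(r^c).
\]
If $r_0$ is small, the entries of the error term are less than $\frac12$ in absolute value. The main term is triangular after conjugation by $w$, and has the same diagonal as $g_{\bm s'-\bm s}$. So the integer matrix $\gamma$ is triangular in the same sense, and its diagonal entries are $\pm1$. Hence the diagonal entries of $g_{\bm s'-\bm s}$ lie in $(\frac12,\frac32)$, which gives $\|\bm s'-\bm s\|\leq1$.
\end{proof}

\begin{lem}\label{lem:join}
Let $\cS$ be a subset of the closed unit ball of $\fa$, and let $\rho:\cS\to(0,1]$ satisfy
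\begin{equation}\label{sep}
\|\bm a-\bm a'\|>2d\max\{\rho(\bm a),\rho(\bm a')\}\qquad(\bm a\neq\bm a'\in\cS).
\end{equation}
Then each $\Lambda\in X_d$ satisfies $g_{\bm a}\Lambda\in\Delta_{\rho(\bm a)}$ for at most $O_d(1)$ points $\bm a\in\cS$.
\end{lem}

\begin{proof}
The condition says that $\Lambda$ has no nonzero point in the box $\prod_i(-e^{y_i},e^{y_i})$, where $y_i=-a_i-\rho(\bm a)$ for $i\leq m$ and $y_i=a_i-\rho(\bm a)$ for $i>m$. All these boxes lie in $(-e,e)^d$. We may assume that $\Lambda\in\Delta_2$, so that $\Lambda$ has $O_d(1)$ nonzero vectors in this cube. Given $\bm a$ satisfying the condition, label each such vector $\bm v$ by the least $i$ with $|v_i|\geq e^{y_i}$. There are $O_d(1)$ possible labelings.

Suppose that $\bm a$ and $\bm a'$ give the same labeling. Then $\Lambda$ has no nonzero point in the box with exponents $\max\{y_i,y_i'\}$, so $\sum_i\max\{y_i,y_i'\}\leq0$ by Minkowski's theorem. Since $\sum_iy_i=-d\rho(\bm a)$, we get $y_i'-y_i\leq d\rho(\bm a)$ for every $i$. Likewise $y_i-y_i'\leq d\rho(\bm a')$. Hence $\|\bm a-\bm a'\|\leq(d+1)\max\{\rho(\bm a),\rho(\bm a')\}$, and \eqref{sep} forces $\bm a=\bm a'$.
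\end{proof}

\subsection{A strong Borel--Cantelli lemma}
The next proposition is used for both Theorem \ref{thm:count} and Theorem \ref{thm:boxes}. It assumes no relation between the sizes of neighboring targets.

\begin{prop}\label{prop:BC}
Fix $L\geq1$. For $i\in\N$ let $\bm s^{(i)}\in\fa^+$, $\rho_i\in(0,\frac12]$ and $f_i\in C_c^\infty(X_d)$, and put $h_i(A)=f_i(g_{\bm s^{(i)}}\Lambda_A)$ and $b_i=\int h_i\dd A$. Assume that:
\begin{enumerate}
\item[(a)] each unit ball contains $\bm s^{(i)}$ for at most $L$ indices $i$;
\item[(b)] $0\leq f_i\leq L$, $\|f_i\|_{C^\ell}\leq L\rho_i^{-L}$ and $b_i\leq L\rho_i^{1/2}$;
\item[(c)] if $f_i(\Lambda)\neq0$, then $g_{\bm s}\Lambda\in\Delta_{L\rho_i}$ for some $\bm s\in\fa$ with $\|\bm s\|\leq L$;
\item[(d)] $\sum_ib_i=\infty$, and $\sum_{i\leq N}\rho_i^{\varkappa+1}\ll\sum_{i\leq N}b_i$ for large $N$.
\end{enumerate}
Then $\sum_{i\leq N}h_i(A)\sim\sum_{i\leq N}b_i$ as $N\to\infty$, for almost every $A$.
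\end{prop}

\begin{proof}
Let $b_{i,j}=\max\{0,\int h_ih_j\dd A-b_ib_j\}$ and $D_{i,j}=\|\bm s^{(i)}-\bm s^{(j)}\|$. We claim that, uniformly in $i$,
\begin{equation}\label{row}
\sum_{j:\,\rho_j\leq\rho_i}b_{i,j}\ll b_i+\rho_i^{\varkappa+1}.
\end{equation}
Let $\rho_j\leq\rho_i$. By \eqref{double} and (b), $b_{i,j}\ll\rho_j^{-2L}e^{-\delta D_{i,j}}$. Trivially also $b_{i,j}\leq Lb_j\ll\rho_j^{1/2}$. A weighted geometric mean of these two bounds eliminates $\rho_j$:
\[
b_{i,j}\ll e^{-\delta'D_{i,j}},\qquad\delta'=\delta/(4L+1).
\]
Put $\Theta=2(\varkappa+1)/\delta'$. By (a), $\sum_je^{-\delta'D_{i,j}/2}\ll1$. So the terms with $D_{i,j}>\Theta\log(1/\rho_i)$ contribute $O(\rho_i^{\varkappa+1})$ to \eqref{row}.

Let $\mathcal J$ be the set of $j$ with $\rho_j\leq\rho_i$ and $D_{i,j}\leq\Theta\log(1/\rho_i)$. We show that $\sum_{j\in\mathcal J}h_j(A)\ll1$ for every $A$. If $L\rho_i>r_0$, then $\#\mathcal J\ll1$ and this is clear. Otherwise, for each $j\in\mathcal J$ with $h_j(A)\neq0$, condition (c) gives a point $\bm s$ within distance $L$ of $\bm s^{(j)}$ such that $g_{\bm s}\Lambda_A\in\Delta_{L\rho_i}$. These points lie in a ball of radius $\Theta\log(1/\rho_i)+L$, which is covered by $O(1)$ sets of diameter $c\log(1/(L\rho_i))$. By Lemma \ref{lem:returns} the points lie in $O(1)$ sets of diameter $1$, so by (a) there are only $O(1)$ such $j$. It follows that $\sum_{j\in\mathcal J}b_{i,j}\leq\int h_i\sum_{j\in\mathcal J}h_j\dd A\ll b_i$. This proves \eqref{row}.

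Ordering each pair of indices by the size of $\rho$, we deduce that for every finite $I\subset\N$,
\[
\int\Bigl(\sum_{i\in I}(h_i-b_i)\Bigr)^2\dd A\ll\sum_{i\in I}(b_i+\rho_i^{\varkappa+1}).
\]
Let $S_N$ be the right-hand sum for $I=\{1,\dots,N\}$. For nonnegative functions with bounded means, such a variance bound on all intervals $I$ implies that $\sum_{i\leq N}(h_i(A)-b_i)=O_A(S_N^{1/2}\log^2S_N)$ as $N\to\infty$, for almost every $A$; see \cite[Lemma 1.5]{Har}. Now apply (d).
\end{proof}

\section{Proofs of Theorems \ref*{thm:boxes} and \ref*{thm:main}}

\subsection{Reduction to a separated family of targets}
In our setting the Dani correspondence \cite{Da} is the following direct consequence of the definitions: for $\bm s\in\fa^+$ and $r\geq0$,
\begin{equation}\label{dani}
\text{\eqref{box} has no solution with }\bm q\neq\bm0\quad\Longleftrightarrow\quad g_{\bm s}\Lambda_A\in\Delta_r.
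\end{equation}
We have $\fW(2^{-k})\asymp2^{-k(\varkappa+1)}k^\lambda$. Since $\varkappa+1-(d-1)=\lambda\geq1$, for all $\rho>0$ we also have
\begin{equation}\label{tail}
\sum_{k\geq1,\ 2^{-k}\leq\rho}2^{k(d-1)}\fW(2^{-k})\ll\rho^{1-d}\fW(\rho)\ll\rho^{1/2}.
\end{equation}
As $\dim\fa=d-1$, this shows that a bounded range of $\bm s$ has no effect on the convergence of $\Sigma(\cB)$.

\begin{lem}\label{lem:select}
For any $\cB$ there are a countable set $\cS\subset\fa^+$ and a function $\rho:\cS\to\{2^{-k}:k\geq1\}$ which satisfy \eqref{sep} and the following.
\begin{enumerate}
\item[(i)] For each $\bm a\in\cS$ there is $(\bm a,r)\in\cB$ with $\rho(\bm a)\leq\min\{r,1\}\leq2\rho(\bm a)$.
\item[(ii)] For each $(\bm s,r)\in\cB$ with $r>0$ there is $\bm a\in\cS$ with $\|\bm s-\bm a\|\leq2d\rho(\bm a)$ and $\min\{r,1\}\leq2\rho(\bm a)$.
\item[(iii)] $\sum_{\bm a\in\cS}\fW(\rho(\bm a))\asymp\Sigma(\cB)$.
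\end{enumerate}
Moreover, if another family $\cB'$ satisfies {\rm(ii)} for the same $\cS$ and $\rho$, with $2d$ and $2$ replaced by a constant $C$, then $\Sigma(\cB')\ll_C\sum_{\bm a\in\cS}\fW(\rho(\bm a))$.
\end{lem}

\begin{proof}
For $k=1,2,\dots$ in turn, let $\cS_k$ be a maximal subset of $\cT_k$ whose points are at distance more than $2d\cdot2^{-k}$ from each other, and more than $2d\cdot2^{-l}$ from every point of $\cS_l$ for each $l<k$. Put $\cS=\bigcup_k\cS_k$ and $\rho=2^{-k}$ on $\cS_k$. Then \eqref{sep} holds.

By maximality, each point of $\cT_k$ is within distance $2d\cdot2^{-l}$ of a point of $\cS_l$ for some $l\leq k$. Applying this with the least $k\geq1$ such that $r\geq2^{-k}$ gives (ii). It also gives $\cS_k\cap\cT_{k-1}=\emptyset$ for $k\geq2$, and hence (i). Since $\#\cS_k\leq N_k(\cB)$, the sum in (iii) is $\ll\Sigma(\cB)$. Finally, for $\cB'$ as in the last assertion,
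\[
N_k(\cB')\ll_C\sum_{\bm a\in\cS:\ C\rho(\bm a)\geq2^{-k}}(2^k\rho(\bm a))^{d-1}.
\]
Multiply by $\fW(2^{-k})$, sum over $k$ and use \eqref{tail}. This proves the last assertion, and the case $\cB'=\cB$ completes the proof of (iii).
\end{proof}

Set $c_*=4C_1$, with $C_1$ as in Lemma \ref{lem:mean}, and let $\cB$ be as in Theorem \ref{thm:boxes}. After discarding a bounded range of $\bm s$, all pairs satisfy \eqref{wall}. As in \cite[Section 4.2]{SY}, which follows \cite{KL}, we may also impose a polynomial lower bound on the targets, namely $r\geq\|\bm s\|^{-2}$. Indeed, in the convergence case we replace $r$ by $\max\{r,\|\bm s\|^{-2}\}$, which preserves \eqref{wall} and can only shrink $\DI(\cB)$. In the divergence case we delete the pairs with $r<\|\bm s\|^{-2}$, which can only enlarge it. Either step alters $\cT_k$ only inside the ball of radius $2^{k/2}$, and so changes $N_k(\cB)$ by $O(2^{3k(d-1)/2})$. Since $\varkappa+1\geq2(d-1)$, the convergence of $\Sigma(\cB)$ is unaffected.

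Now \eqref{wall} gives $\lfloor\bm s\rfloor\geq2C_1\log(2+1/r)$ on $\cB$. Take $\cS$ and $\rho$ from Lemma \ref{lem:select}. With $r$ as in (i) we have $1/\rho(\bm a)\leq(2+1/r)^2$. Hence
\begin{equation}\label{deep}
\lfloor\bm a\rfloor\geq C_1\log(1/\rho(\bm a))\qquad(\bm a\in\cS).
\end{equation}

\subsection{Convergence case}
Suppose that $\Sigma(\cB)<\infty$. By \eqref{deep} and Lemmas \ref{lem:mean} and \ref{lem:select}(iii),
\[
\sum_{\bm a\in\cS}\Leb\{A:g_{\bm a}\Lambda_A\in\Delta_{3d\rho(\bm a)}\}<\infty.
\]
So almost every $A$ belongs to only finitely many of these sets. The set $\cT_1$ is bounded, so $r<\frac12$ for all $(\bm s,r)\in\cB$ with $\|\bm s\|$ large. If $g_{\bm s}\Lambda_A\in\Delta_r$ for such a pair, then the point $\bm a$ from Lemma \ref{lem:select}(ii) satisfies
\[
\Delta(g_{\bm a}\Lambda_A)\leq r+2d\rho(\bm a)\leq3d\rho(\bm a),\qquad\|\bm s-\bm a\|\leq d.
\]
For almost every $A$ this confines $\bm s$ to a bounded set, and then $A\in\DI(\cB)$ by \eqref{dani}.

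\subsection{Divergence case}
Suppose that $\Sigma(\cB)=\infty$. Partition $\R^d$ into half-open unit cubes. By \eqref{sep}, each cube contains $O(2^{k(d-1)})$ points of $\cS$ with $\rho=2^{-k}$. So by \eqref{tail}, the points of one cube with $\rho(\bm a)\leq\rho_0$ contribute $O(\rho_0^{1/2})$ to the divergent series $\sum_{\bm a}\fW(\rho(\bm a))$. In particular infinitely many cubes meet $\cS$. Number them by $i\in\N$.

Let $\rho_i$ be the largest value of $\rho$ in the $i$-th cube, attained at $\bm s^{(i)}$. Let $\cS(i)$ be the finite set of points of $\cS$ in this cube with $\rho(\bm a)\geq\rho_i^{2\varkappa+2}$. The omitted points contribute $O(\rho_i^{\varkappa+1})=O(\fW(\rho_i))$. Thus the numbers $B_i=\sum_{\bm a\in\cS(i)}\fW(\rho(\bm a))$ satisfy
\begin{equation}\label{Bi}
\sum_iB_i=\infty,\qquad\rho_i^{\varkappa+1}\ll B_i\ll\rho_i^{1/2}.
\end{equation}
We apply Proposition \ref{prop:BC} to
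\[
f_i(\Lambda)=\sum_{\bm a\in\cS(i)}\phi_{\rho(\bm a)}(g_{\bm a-\bm s^{(i)}}\Lambda).
\]
Conditions (a) and (c) are clear. Lemma \ref{lem:join} gives $f_i\ll1$, and \eqref{smooth} gives $\|f_i\|_{C^\ell}\ll\rho_i^{-(2\varkappa+2)(\ell+d-1)}$. By \eqref{deep} and Lemma \ref{lem:mean}, $b_i\asymp B_i$. So the rest of (b), and also (d), follow from \eqref{Bi}.

Therefore $\sum_ih_i(A)=\infty$ for almost every $A$. For such $A$ we have $g_{\bm a}\Lambda_A\in\Delta_{\rho(\bm a)}$ for an unbounded set of $\bm a\in\cS$. By Lemma \ref{lem:select}(i) and \eqref{dani}, $A\notin\DI(\cB)$. This proves Theorem \ref{thm:boxes}.\qed

\subsection{The case of fixed weights}
For $x\geq\log t_0$ put
\[
\e(x)=-x-\log\psi(e^x),\qquad\text{so that}\qquad F_\psi(e^x)=\max\{0,1-e^{-\e(x)}\}.
\]

\begin{proof}[Proof of Corollary \ref{cor:any}]
We may replace $\psi(t)$ by $\max\{\psi(t),1/(2t)\}$. Indeed, this changes no $U_k$ and can only enlarge $\DI_{\bm\alpha,\bm\beta}(\psi)$; and in the convergence case $U_1$ is bounded, so $\psi$ is unchanged for large $t$. Thus $\e(x)\leq\log2$. If $\e(x)<0$, then \eqref{sys} is solvable at $t=e^x$ by Minkowski's theorem. If $\e(x)\geq0$, then \eqref{sys} is the system \eqref{box} with
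\[
r=\e(x)/d,\qquad s_i=\alpha_i(x+\e(x))-r,\qquad s_{m+j}=\beta_jx+r.
\]
Let $\cB$ consist of these pairs for large $x$. Then $\bm s\in\fa^+$, condition \eqref{wall} holds, and $\DI(\cB)=\DI_{\bm\alpha,\bm\beta}(\psi)$. Let $\cB'$ consist of the pairs $(x\bm\omega,F_\psi(e^x))$ for the same $x$. Since $r\asymp F_\psi(e^x)$ and $\|\bm s-x\bm\omega\|\ll r$, Lemma \ref{lem:select}, applied to each of the two families, gives $\Sigma(\cB)\asymp\Sigma(\cB')$. Finally $N_k(\cB')\asymp N_k(\psi)$, apart from the effect of a bounded range of $x$. So the corollary follows from Theorem \ref{thm:boxes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\psi$ is decreasing, for $h\geq0$ we have
\begin{equation}\label{onesided}
\e(x+h)\geq\e(x)-h,\qquad\text{and hence}\qquad F_\psi(e^{x+h})\geq F_\psi(e^x)-h.
\end{equation}
Thus $U_k+[0,2^{-k-1}]\subset U_{k+1}$. Considering a maximal $2^{-k}$-separated subset of $U_k$, we obtain
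\[
2^k|U_k|\leq N_k(\psi)\ll2^k|U_{k+1}|,
\]
where $|\cdot|$ is Lebesgue measure. So the series in Corollary \ref{cor:any} converges if and only if
\[
\sum_{k\geq1}|U_k|\,2^{-k\varkappa}k^\lambda\asymp\int_{\log t_0}^\infty\fV(F_\psi(e^x))\dd x
\]
is finite. For $k\leq t\leq k+1$, \eqref{onesided} and the H\"older continuity of $\fV$ give
\[
\fV(F_\psi(k))-O(k^{-1/2})\leq\fV(F_\psi(t))\leq\fV(F_\psi(k+1))+O(k^{-1/2}).
\]
Integrating against $\mathrm dt/t$ and summing, we find that
\begin{equation}\label{sumint}
\Psi(T)=\int_{\log t_0}^{\log T}\fV(F_\psi(e^x))\dd x+O(1).
\end{equation}
The theorem now follows from Corollary \ref{cor:any}.
\end{proof}

\subsection{Sharpness of condition (\ref*{wall})}\label{sec:sharp}
We justify Remark \ref{rem:sharp}. Let $d\geq3$, let $M_k$ be the integer part of $k^{1/(\varkappa+1)}$, and put $T_k=M_k+\frac12$ and $r_k=1/(4dT_k)$. Choose points $\bm s^{(k)}\in\fa^+$ at mutual distances at least $2$ as follows. If $m\geq2$, the first coordinate is $\log T_k-r_k$. If $m=1$, the last coordinate is $\log T_k+r_k$. All other coordinates are at least $k$.

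Let $\cB=\{(\bm s^{(k)},r_k):k\geq1\}$. Since $\lfloor\bm s^{(k)}\rfloor=\log(1/r_k)+O(1)$, condition \eqref{wall} holds for large $k$ with any constant less than $1$ in place of $c_*$. Also $N_j(\cB)\asymp2^{j(\varkappa+1)}$ for large $j$, so $\Sigma(\cB)=\infty$. Nevertheless every $A$ lies in $\DI(\cB)$.

Indeed, suppose first that $m\geq2$ and that \eqref{box} has no solution for the $k$-th pair. Then the $\Lambda_A$-translates of the box, scaled by $\frac12$, form a packing of density $e^{-dr_k}$. This packing is invariant under translation by $\bm e_1\in\Lambda_A$. A line parallel to $\bm e_1$ meets it in disjoint segments of length $1/T_k$, at most $M_k$ per period. Hence $e^{-1/(4T_k)}\leq M_k/T_k=1-1/(2T_k)$, which is false. If $m=1$, the inequality $|q_n|<T_k$ may be replaced by $|q_n|<M_k+1$. The resulting box has volume $2^de^{-1/(4T_k)}(1+1/(2T_k))>2^d$, so Minkowski's theorem provides a solution.

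\section{Proof of Theorem \ref*{thm:count}}

\subsection{Corners of a lattice}
For $\bm v=(\bm v',\bm v'')\in\R^m\times\R^n$ put $\sx(\bm v)=\log\|\bm v''\|_{\bm\beta}$ and $\sy(\bm v)=\log\|\bm v'\|_{\bm\alpha}$, with values in $[-\infty,\infty)$. Call $(x,y)\in\R^2$ \emph{empty} for $\Lambda\in X_d$ if no nonzero $\bm v\in\Lambda$ satisfies both $\sx(\bm v)<x$ and $\sy(\bm v)<y$. The empty points form a closed set, which lies in $\{x+y\leq0\}$ by Minkowski's theorem. A \emph{corner} of $\Lambda$ is an empty point which is maximal for the coordinatewise order. Every empty point lies below a corner. An empty point $(x,y)$ is a corner if and only if there are \emph{witnesses} $\bm v,\bm w\in\Lambda$ with
\[
\sx(\bm v)=x,\quad\sy(\bm v)<y,\qquad\sy(\bm w)=y,\quad\sx(\bm w)<x.
\]
The corners of $\Lambda_A$ with $x>0$ are exactly the points $(\log Q_j,\log\psi_A(Q_j))$. Replacing $\Lambda$ by $g_{s\bm\omega}\Lambda$ translates the corners by $(-s,s)$.

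For a Borel set $\Omega\subset\R^2$, let $\nu_\Omega(\Lambda)$ be the number of corners of $\Lambda$ in $\Omega$, and put $\fm(\Omega)=\mu_d(\nu_\Omega)$. If $\Omega\subset[-R,R]^2$, then $\nu_\Omega$ vanishes outside $\Delta_R$. It is also $O_R(1)$, because the witnesses have norm at most $e^R$. So $\fm$ is a locally finite measure, invariant under the translations by $(-s,s)$. It is therefore a product measure in the coordinates $(x,x+y)$. That is, there is an increasing function $\Phi\geq0$, vanishing on $(-\infty,0)$, such that
\begin{equation}\label{intensity}
\fm\{(x,y):x\in I,\ x+y\geq-f(x)\}=\int_I\Phi(f(x))\dd x
\end{equation}
for every interval $I$ and every Borel function $f$.

\begin{lem}\label{lem:Phi}
We have $\Phi(\e)\sim\fc_d\fV(\e)$ as $\e\to0^+$. In particular $\Phi(0)=0$.
\end{lem}

\begin{proof}
Let $\Omega$ be the triangle $\{x\geq0,\ y\geq-\e,\ x+y\leq0\}$. By \eqref{intensity}, $\fm(\Omega)=\int_0^\e\Phi$. We have $\nu_\Omega(\Lambda)\geq1$ if and only if $(0,-\e)$ is empty for $\Lambda$. Since $\mu_d$ is invariant under diagonal matrices, this event has measure $\mu_d(\Delta_{\e/d})$.

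Suppose that $\Lambda$ has two corners $(x_1,y_1),(x_2,y_2)\in\Omega$ with $x_1<x_2$. The witness $\bm v$ of the first satisfies $\sx(\bm v)=x_1$ and $y_2\leq\sy(\bm v)<y_1$, since the second is empty. Hence $\Lambda\in\mathcal D_\e$. Thus $\int_0^\e\Phi=\mu_d(\Delta_{\e/d})+O(\mu_d(\mathcal D_\e))$, and the lemma follows from Theorem \ref{thm:measure} and \eqref{mdt}.
\end{proof}

\begin{lem}\label{lem:stable}
There is $C_2>0$ such that for every small $\eta>0$ there is a set $\cZ_\eta\subset X_d$ with $\mu_d(\cZ_\eta)\ll\eta$ and the following property. If $\Lambda\notin\cZ_\eta$ and $h_1,h_2\in\cO_\eta$, then there is an injective map from the corners of $h_1\Lambda$ in $[-2,2]^2$ to the corners of $h_2\Lambda$ which moves each point by at most $2C_2\eta$.
\end{lem}

\begin{proof}
The functions $\max\{\sx,-4\}$ and $\max\{\sy,-4\}$ are Lipschitz. Choose $C_2$ so that they change by at most $C_2\eta$ when an element of $\cO_\eta$ is applied to a vector of norm at most $e^4$. Let $\cZ_\eta$ be the set of $\Lambda\in\Delta_3$ containing vectors $\bm v\neq\pm\bm z$ of norm at most $e^4$ such that $\sx(\bm v)\geq-3$ and $|\sx(\bm v)-\sx(\bm z)|\leq3C_2\eta$, or such that the same holds for $\sy$. For such vectors there are indices $i,j$ with
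\begin{equation}\label{tie}
\omega_i^{-1}\log|v_i|-\omega_j^{-1}\log|z_j|=O(\eta).
\end{equation}
If $i=j$, one of the nonzero vectors $\bm v\pm\bm z$ lies in a fixed set of volume $O(\eta)$. By Siegel's mean value theorem \cite{Si}, this happens with probability $O(\eta)$. If $i\neq j$, let $a_s$ multiply the $i$-th coordinate by $e^s$ and the $j$-th by $e^{-s}$. Along $a_s$ the left side of \eqref{tie} is affine in $s$ with slope at least $2$. So for each $\Lambda$, the set of $s\in[0,1]$ for which $a_s\Lambda$ falls under this case has measure $O(\eta)$, as only $O(1)$ pairs of vectors are involved. The invariance of $\mu_d$ now gives $\mu_d(\cZ_\eta)\ll\eta$.

Let $\Lambda\notin\cZ_\eta$, and consider a corner of $h_1\Lambda$ in $[-2,2]^2$ with witnesses $h_1\bm v,h_1\bm w$. Then $\Lambda\in\Delta_3$ and $\sx(\bm v),\sy(\bm w)\geq-3$. For each $\bm z\in\Lambda$ of norm at most $e^4$, the signs of $\sx(h\bm z)-\sx(h\bm v)$ and $\sy(h\bm z)-\sy(h\bm w)$ are therefore independent of $h\in\cO_\eta$. These signs determine whether $(\sx(h\bm v),\sy(h\bm w))$ is a corner of $h\Lambda$ with witnesses $h\bm v,h\bm w$, since longer vectors cannot enter the box. Hence $(\sx(h_2\bm v),\sy(h_2\bm w))$ is a corner of $h_2\Lambda$. Distinct corners have distinct first coordinates, so the constancy of the signs also gives injectivity.
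\end{proof}

\subsection{Completion of the proof}
Let $\psi$ be as in Theorem \ref{thm:count}, so that $\limsup_{x\to\infty}\e(x)\leq0$. In what follows $k$ runs over the integers beyond a large constant $k_0$. Put
\[
I_k=\int_k^{k+1}\fV(\e(x))\dd x,\qquad\rho_k=\max\Bigl\{k^{-2},\sup_{k\leq x\leq k+1}\e(x)\Bigr\}.
\]
Then $\rho_k\to0$ and $I_k\leq\fV(\rho_k)\ll\rho_k^{1/2}$. Since $\fV(\e(x))=(1+o(1))\fV(F_\psi(e^x))$, \eqref{sumint} gives $\sum_{k<K}I_k\sim\Psi(e^K)\to\infty$. If $\rho_k>k^{-2}$, then by \eqref{onesided} we have $\e(x)\geq\rho_k/2$ on a subinterval of $[k,k+2]$ of length $\rho_k/4$. In that case $I_k+I_{k+1}\gg\rho_k^{\varkappa+1}\log^\lambda(1/\rho_k)$. It follows that
\begin{equation}\label{small}
\sum_{k<K}\rho_k^{\varkappa+1}=o(\Psi(e^K)).
\end{equation}

Let
\[
\Omega_k=\{(x,y):0\leq x<1,\ -\e(k+x)\leq x+y\leq0\}.
\]
Then $\nu_{\Omega_k}(g_{k\bm\omega}\Lambda_A)$ is the number of $j$ with $e^k\leq Q_j<e^{k+1}$ and $\psi_A(Q_j)\geq\psi(Q_j)$. We approximate $\nu_{\Omega_k}$ from both sides. Put $\eta=\rho_k^{2\varkappa+2}$ and
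\[
f_k^+=\theta_\eta*\sup_{h\in\cO_\eta}\nu_{\Omega_k}(h\,\cdot),\qquad f_k^-=\theta_\eta*\inf_{h\in\cO_\eta}\nu_{\Omega_k}(h\,\cdot).
\]
The supremum and infimum are semicontinuous, hence Borel, because $\cO_\eta$ is open. We have $0\leq f_k^-\leq\nu_{\Omega_k}\leq f_k^+\ll1$.

To estimate the means, put $\tau=2C_2\eta$ and
\[
\Omega_k^\pm=\{(x,y):\mp\tau\leq x<1\pm\tau,\ -\e(k+x\pm\tau)\mp2\tau\leq x+y\leq0\}.
\]
These sets and $\Omega_k$ lie in $[-2,2]^2$. The function $x\mapsto-x-\e(k+x)$ is decreasing. So within the half-plane $x+y\leq0$, the closed $\tau$-neighborhood of $\Omega_k^-$ lies in $\Omega_k$, and that of $\Omega_k$ lies in $\Omega_k^+$. By Lemma \ref{lem:stable},
\[
\fm(\Omega_k^-)-O(\eta)\leq\mu_d(f_k^-)\leq\mu_d(f_k^+)\leq\fm(\Omega_k^+)+O(\eta).
\]
By \eqref{intensity}, Lemma \ref{lem:Phi} and the H\"older continuity of $\fV$,
\[
\fm(\Omega_k^\pm)=\int_k^{k+1\pm2\tau}\Phi(\e(x)\pm2\tau)\dd x=(\fc_d+o(1))I_k+O(\eta^{1/2})\qquad(k\to\infty).
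\]
Now apply \eqref{single}. We have $\|f_k^\pm\|_{C^\ell}\ll\eta^{-\ell}$, $\rho_k\geq k^{-2}$ and $\lfloor k\bm\omega\rfloor\gg k$. Hence
\begin{equation}\label{means}
\int f_k^\pm(g_{k\bm\omega}\Lambda_A)\dd A=(\fc_d+o(1))I_k+O(\rho_k^{\varkappa+1}).
\end{equation}

Both sequences $(f_k^+)$ and $(f_k^-)$ satisfy the hypotheses of Proposition \ref{prop:BC}, with $\bm s^{(k)}=k\bm\omega$. Indeed, (a) is clear, and (b) and (d) follow from \eqref{smooth}, \eqref{small} and \eqref{means}. For (c), suppose that $f_k^\pm(\Lambda)\neq0$. Then $h\Lambda$ has a corner $(x,y)\in\Omega_k$ for some $h\in\cO_\eta\cO_\eta$. So $(0,-\rho_k)$ is empty for $g_{x\bm\omega}h\Lambda$, and therefore $\Delta(g_{x\bm\omega}\Lambda)\leq\rho_k+O(\eta)$.

We conclude that for almost every $A$, and for both signs,
\[
\sum_{k<K}f_k^\pm(g_{k\bm\omega}\Lambda_A)\sim\fc_d\Psi(e^K)\qquad\text{as }K\to\infty.
\]
The same then holds for $\sum_{k<K}\nu_{\Omega_k}(g_{k\bm\omega}\Lambda_A)$. Only finitely many $Q_j$ lie below $e^{k_0}$, the function $\mathcal N_\psi(A,\cdot)$ is increasing, and $\Psi(e^{K+1})-\Psi(e^K)\ll1$. Hence $\mathcal N_\psi(A,T)\sim\fc_d\Psi(T)$.\qed

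\end{document}
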